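# The Bertucci–Lasry–Lions bubble equation on general state spaces: uniqueness is equivalent to recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Lasry and Lions proved that $-\nu\Delta u+\frac12|\nabla u|^2=a(x)u$, with Neumann conditions on a smooth bounded domain, has a unique positive solution if $a$ is smooth, $\lambda_1(-\nu\Delta-a)<0$ and $\min a<0$. We prove a necessary and sufficient version for every recurrent reversible diffusion with a carré du champ and every locally integrable $a$. It needs no compactness, ellipticity or boundary regularity, and no growth condition on $a$ or $u$. Uniqueness fails on every non-recurrent state space, and it can fail without reversibility. On bounded domains we also find the exact solvability threshold for sign-changing sources, which strictly improves a 2026 theorem of the same authors.

## 1. Introduction

### Known results

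In [1], the price of a bubble asset is a function $u$ of the state of the economy. After rescaling, it solves

$$-\Delta u+|\nabla u|^2=au+f\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\partial\Omega. \tag{1}$$

Here $\Omega$ is a smooth bounded connected domain, $a$ is the excess return over money, and $f$ is a dividend. Let $\lambda_1$ and $\varphi_1>0$ be the principal Neumann eigenvalue and eigenfunction of $-\Delta-a$. The best results I know assume $\lambda_1<0$ and $\min a<0$.

* For smooth $a$ and $f=0$, there is a unique positive solution. This is the main theorem of [1]. The same paper treats smooth $f\ge0$, shows that the two assumptions are necessary when $f=0$ and $a\not\equiv0$, and sketches extensions to drifts and other Hamiltonians.
* The sequel [2] allows continuous $f\ge-c_0$, where
$$c_0=\max_{\varepsilon>0}\min_{\bar\Omega}\big(-\varepsilon\lambda_1\varphi_1-\varepsilon^2|\nabla\varphi_1|^2\big).$$
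It gives a unique solution above the maximizing function $\varepsilon\varphi_1$.

Jin, Yan and Zhao [3] study the first-order analogue on closed manifolds, where solvability and stability are governed by a critical value. For multiplicity in related Dirichlet problems, see [4].

For $f=0$, a Cole–Hopf transformation turns (1) into a selection–migration equation $-\Delta w=a\,g(w)$, with $g$ concave but not Lipschitz. For smooth $g$, such equations are classical on bounded domains [5, 6]. They have also been studied in Euclidean space under additional conditions on $a$ [7]. Spectral criteria of Brezis–Oswald type [8] were recently extended to abstract operators with compact resolvent [9].

### What is new

The proofs in [1, 2] compare two solutions at an extremum of a ratio, so they need a compact state space. This excludes, for instance, an Ornstein–Uhlenbeck state.

1. **Theorem 1** removes compactness and all regularity assumptions. It gives uniqueness among all positive solutions, with no condition at infinity, and shows that this uniqueness characterizes recurrence. It also gives the exact criterion for a class of wealth-dependent risk aversions.
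2. **Proposition 2** shows that reversibility cannot be dropped, even for smooth positive recurrent diffusions.
3. **Theorem 3** replaces the condition $f\ge-c_0$ of [2] by a necessary and sufficient one, and shows that $c_0$ is never optimal.

We do not treat the non-gradient drifts on bounded domains, or the non-quadratic Hamiltonians, mentioned in [1].

## 2. Setting and results

### The state space

Let $(E,\mu)$ be a nonzero σ-finite measure space. Let $(\mathcal E,\mathcal F)$ be a symmetric Dirichlet form of diffusion type on $L^2(\mu)$, with generator $L$ and carré du champ $\Gamma$ [10, 11]. We write $\nabla v\cdot\nabla w$ for $\Gamma(v,w)$ and $\mathcal E(v)$ for $\mathcal E(v,v)$. Thus $\mathcal E(v,w)=\int\nabla v\cdot\nabla w$, where integrals are against $\mu$. We use only the following properties.

**(D1)** The space $\mathcal F$ is dense in $L^2$ and complete for the norm $(\|v\|_2^2+\mathcal E(v))^{1/2}$. The space $\mathcal F\cap L^\infty$ is stable under products and under continuous piecewise $C^1$ functions vanishing at $0$. The product and chain rules hold, and $\nabla v=0$ a.e. on each level set of $v$.

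**(D2)** There are sets $E_k\uparrow E$ of finite measure and functions $\chi_k\in\mathcal F$ with $1_{E_k}\le\chi_k\le1_{E_{k+1}}$.

"Locally" means on each $E_k$. Let $\mathcal T$ be the set of bounded elements of $\mathcal F$ that vanish outside some $E_k$. Let $\mathcal B$ be the set of bounded $v$ with $\chi_kv\in\mathcal F$ for all $k$. The calculus extends to $\mathcal B$ by locality.

**(D3)** (Irreducibility.) If $v\in\mathcal B$ and $\nabla v=0$, then $v$ is constant.

We call the space **recurrent** if

$$\text{there are }\eta_n\in\mathcal T\text{ with }0\le\eta_n\le1,\quad\eta_n\to1\text{ a.e.},\quad\mathcal E(\eta_n)\to0. \tag{2}$$

This is the usual analytic criterion for recurrence; see [10, §1.6]. Recurrent examples include:

* the Neumann Laplacian on any connected open $\Omega\subset\mathbb R^d$ with $|\Omega\cap B_r|=O(r^2)$, hence on every bounded or planar domain (take $\mathcal F=H^1(\Omega)$, $E_k=\Omega\cap B_k$ and logarithmic cutoffs);
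* $\Delta-\nabla V\cdot\nabla$ on $\mathbb R^d$, with $V\in C^1$ and $\mu=e^{-V}dx$ finite;
* any form satisfying (D1) and (D3) with $1\in\mathcal F$ and $E_k=E$, such as the Cox–Ingersoll–Ross diffusion or the Ornstein–Uhlenbeck process on Wiener space.

### The equation

Throughout Sections 2–6, except in Theorem 3, we assume $a,f\in L^1_{\rm loc}$ and $f\ge0$. We study

$$-Lu+\kappa(u)|\nabla u|^2=au+f. \tag{3}$$

Here $\kappa:[0,\infty)\to[0,\infty)$ is continuous, and

$$R(s):=s\kappa(s)\ \text{ is strictly increasing, with }\ R(\infty)=1+\beta,\quad\beta\in(0,\infty].$$

Equation (1) is the case $\kappa=1$, $\beta=\infty$. The CRRA model of [1] with risk aversion $\gamma>\frac12$ and price-dependent total wealth $q_0+Ku$, $q_0>0$, gives $\kappa(s)=2\gamma K/(q_0+Ks)$ and $\beta=2\gamma-1$.

Put
$$J(s)=e^{-\int_0^s\kappa},\qquad W(s)=\int_0^sJ,\qquad\ell=W(\infty).$$
Since $J(s)=O(s^{-1-\delta})$ for some $\delta>0$, we have $\ell<\infty$. Define continuous functions on $[0,\ell]$ by
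$$g(W(s))=sJ(s),\qquad j(W(s))=J(s),\qquad g(\ell)=j(\ell)=0.$$

**Definition.** A *positive solution* of (3) is a measurable $u:E\to(0,\infty)$, defined a.e., such that $w=W(u)$ belongs to $\mathcal B$ and

$$\int\nabla w\cdot\nabla\psi=\int\big(a\,g(w)+f\,j(w)\big)\psi\qquad\text{for all }\psi\in\mathcal T. \tag{4}$$

This is (3) tested against $J(u)\psi$. In smooth elliptic settings, positive solutions are exactly the classical positive solutions, whatever their growth (Remark 5).

For $q\in L^1_{\rm loc}$, set
$$\lambda_1(-L+q)=\inf\Big\{\mathcal E(\phi)+\int q\phi^2:\ \phi\in\mathcal T,\ \|\phi\|_2=1\Big\}\in[-\infty,\infty).$$
Our two conditions are:

* **(A)** $\lambda_1(-L-a)<0$, or $f\not\equiv0$.
* **(B)** $\mu(\{a<0\})>0$ if $\beta=\infty$, and $\lambda_1(-L+\beta a)<0$ if $\beta<\infty$.

**Theorem 1.** *Assume (D1)–(D3).*

1. *If (A) and (B) hold, then (3) has a positive solution.*
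2. *Suppose the space is recurrent and $(a,f)\not\equiv(0,0)$. Then (3) has a positive solution if and only if (A) and (B) hold. This solution is unique, and it is nondecreasing in $a$ and $f$.*
3. *Suppose the space is not recurrent. Then for all $a,f\in L^1(\mu)$ with $f\ge0$, equation (3) has uncountably many positive solutions.*

With Remark 5, part 2 contains Theorems 1 and 2 of [1].

**Example.** Let $L=\partial_x^2-x\partial_x$ on $\mathbb R$, $f=0$ and $a=\alpha x-\delta$ with $\alpha\ne0$. The ground state of $-L-a$ is $e^{\alpha x}$, with eigenvalue $\delta-\alpha^2$. The same formula applies to $-\beta a$ when $\beta<\infty$. So a positive price exists exactly when $-\beta\alpha^2<\delta<\alpha^2$, and it is then unique.

**Proposition 2.** *There are a positive recurrent diffusion $L=\Delta+b\cdot\nabla$ on $\mathbb R^2$, with $b$ smooth, and a smooth sign-changing $a$, such that $-Lu+|\nabla u|^2=au$ has two smooth positive solutions.*

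### Sources of arbitrary sign

Let $\Omega$ be smooth, bounded and connected. Let $a,f\in C(\bar\Omega)$, where $a$ takes both signs and $f$ is arbitrary. We seek solutions of (1), of any sign, in
$$X=\Big\{\psi\in\bigcap_{p<\infty}W^{2,p}(\Omega):\ \Delta\psi\in C(\bar\Omega),\ \partial_n\psi=0\Big\}.$$

For $V\in C^1(\bar\Omega)$, the Neumann operator $A_V=-\Delta+2\nabla V\cdot\nabla-a$ is self-adjoint in $L^2(e^{-2V}dx)$. Let $\lambda(V)$ and $\varphi_V>0$ be its principal eigenvalue and eigenfunction. Let $m_V$ be the probability measure proportional to $\varphi_Ve^{-2V}dx$.

A solution $u$ is *stable* if $\lambda(u)>0$. This is the spectral condition imposed on feedback controls in [2]. Put
$$S(\psi)=\Delta\psi-|\nabla\psi|^2+a\psi+f,\qquad c_*(f)=\sup_{\psi\in X}\min_{\bar\Omega}S(\psi).$$

**Theorem 3.** *The number $c_*(f)$ is finite, and*
$$c_*(f)=\min\Big\{\int(f+|\nabla V|^2)\,dm_V:\ V\in C^1(\bar\Omega),\ \lambda(V)=0\Big\}. \tag{5}$$

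1. *If $c_*(f)<0$, then (1) has no solution.*
2. *If $c_*(f)=0$, then (1) has exactly one solution, and it is not stable.*
3. *If $c_*(f)>0$, then (1) has at least two solutions. Exactly one is stable, and it is the largest.*
4. *If $\lambda_1(-\Delta-a)<0$, then $c_*(0)>c_0$.*

Note that $c_*(f)\ge c_*(0)+\min f$, with equality for constant $f$. Hence (1) is solvable for every $f\ge-c$ if and only if $c\le c_*(0)$.

## 3. Positivity and the equation for $\log u$

We use two consequences of (D1) and (D2).

**Closure.** Suppose $v_n\in\mathcal B$ are uniformly bounded, $v_n\to v$ a.e., and $\sup_n\int_{E_k}|\nabla v_n|^2<\infty$ for each $k$. Then $\chi_kv_n$ is bounded in $\mathcal F$ and converges in $L^2$, so it converges weakly in $\mathcal F$. Hence $v\in\mathcal B$, and $\int\nabla v_n\cdot\nabla\psi\to\int\nabla v\cdot\nabla\psi$ for all $\psi\in\mathcal T$.

**Density.** If $D\subset E_k$ is measurable, there are $\phi_n\in\mathcal T$ with $0\le\phi_n\le\chi_k$ and $\phi_n\to1_D$ a.e. Indeed, approximate $1_D$ in $L^2$, truncate, and multiply by $\chi_k$. In particular, a locally integrable function that annihilates $\mathcal T$ is zero.

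Direct computation gives
$$g'(W(s))=1-R(s),\qquad\frac{j(W(s))}{g(W(s))}=\frac1s,\qquad\frac{W'(s)}{g(W(s))}=\frac1s.$$
Thus $g$ is strictly concave and vanishes only at $0$ and $\ell$. Moreover $g'(0)=1$, $g'(\ell-)=-\beta$, and $\int dt/g$ diverges at both endpoints.

Define $s_*$ by $R(s_*)=1$. Then $g$ is maximal at $t_*=W(s_*)$. Put $G(t)=\int_0^tg$.

**Lemma 4.** *Let $w\in\mathcal B$ satisfy $0\le w\le\ell$ and (4). Then $w\equiv0$, or $w\equiv\ell$, or $0<w<\ell$ a.e.*

*In the last case, put $u=W^{-1}(w)$ and $\sigma=\nabla w/g(w)$, so that formally $\sigma=\nabla\log u$. Then $(1+R(u))|\sigma|^2$ and $f/u$ are locally integrable, and*

$$\int\sigma\cdot\nabla\psi+\int(R(u)-1)|\sigma|^2\psi=\int\Big(a+\frac fu\Big)\psi\qquad\text{for all }\psi\in\mathcal T. \tag{6}$$

*Proof.* We use a logarithmic estimate in the spirit of [12]. For $0<\varepsilon\le\frac12$, let $g_\varepsilon(t)=g((1-\varepsilon)t+\varepsilon t_*)$. This function is positive, concave and $C^1$ on $[0,\ell]$, with its maximum at $t_*$. As $\varepsilon\downarrow0$, it decreases to $g$. On $(0,\ell)$ we have $|g_\varepsilon'|\le|g'|$ and $g_\varepsilon'\to g'$. By concavity,
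$$N_\varepsilon(t):=g_\varepsilon(t)-(t-t_*)g_\varepsilon'(t)\ge g(t_*)>0.$$

For $\eta\in\mathcal T$, test (4) with $\eta^2(w-t_*)/g_\varepsilon(w)$:
$$\int\eta^2N_\varepsilon\frac{|\nabla w|^2}{g_\varepsilon^2}=-2\int\eta(w-t_*)\frac{\nabla\eta\cdot\nabla w}{g_\varepsilon}+\int\eta^2(w-t_*)\frac{ag+fj}{g_\varepsilon}.$$
We have $g/g_\varepsilon\le1$ and $(w-t_*)j/g_\varepsilon\le\ell/s_*$. Young's inequality therefore gives

$$\int\eta^2N_\varepsilon(w)\frac{|\nabla w|^2}{g_\varepsilon(w)^2}\le C\int\Big(|\nabla\eta|^2+\eta^2(|a|+f)\Big), \tag{7}$$

with $C$ independent of $\varepsilon$.

Let $Z_\varepsilon(t)=\int_{t_*}^td\tau/g_\varepsilon(\tau)$. As $\varepsilon\to0$, we have $Z_\varepsilon(\ell)\to\infty$, while $Z_\varepsilon(t)$ stays bounded for each $t\in(0,\ell)$. So the functions $Z_\varepsilon(w)^+/Z_\varepsilon(\ell)$ take values in $[0,1]$ and converge to $1_{\{w=\ell\}}$. By (7), their energies are locally bounded.

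By Closure, $1_{\{w=\ell\}}\in\mathcal B$. This function takes at most two values, so its gradient vanishes, and it is constant by (D3). The same argument with $Z_\varepsilon(w)^-/|Z_\varepsilon(0)|$ applies to $1_{\{w=0\}}$. This proves the trichotomy.

Now assume $0<w<\ell$. By (7) and Fatou's lemma, $N(w)|\sigma|^2\in L^1_{\rm loc}$, where
$$N(t)=g(t)+|t-t_*|\,|g'(t)|\ge g(t_*).$$
Since $g'$ is bounded near $t_*$, we have $2+|g'|\le CN$. Hence $(1+R(u))|\sigma|^2\in L^1_{\rm loc}$.

Finally, test (4) with $\psi/g_\varepsilon(w)$, where $0\le\psi\in\mathcal T$, and let $\varepsilon\downarrow0$. Monotone convergence applies to the term containing $f$, and dominated convergence to the others. This gives $f/u\in L^1_{\rm loc}$ and, by linearity, (6). ∎

**Remark 5 (regularity).** Let $L=\Delta-\nabla V\cdot\nabla$ on a smooth, possibly unbounded domain, with Neumann conditions and $V\in C^1(\bar\Omega)$. Let $a$ and $f$ be locally bounded. Every classical positive solution satisfies (4), by Green's formula.

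Conversely, let $u$ be a positive solution and put $z=\log(u/s_*)$. The truncations of $z$ have gradients bounded by $|\sigma|$, and $z$ is finite a.e. So $z\in H^1_{\rm loc}(\bar\Omega)$ by Poincaré's inequality.

Test (6) with a nonnegative test function times an increasing odd approximation of $\operatorname{sign}z$. Since $R(u)-1$ has the sign of $z$, we obtain $-L|z|\le|a|+f/s_*$ in the weak Neumann sense. Subsolutions are locally bounded ([13, Theorem 8.17], with reflection at the boundary). Hence $u$ and $1/u$ are locally bounded on $\bar\Omega$.

Linear regularity for (4) now gives $u\in W^{2,p}_{\rm loc}(\bar\Omega)$ for all $p<\infty$, and $\partial_nu=0$. If the data are smooth, so is $u$.

## 4. Uniqueness

The next lemma gives the uniqueness and monotonicity in Theorem 1(2). Its test function adapts that of Brezis and Oswald [8], and the cutoff step follows the Liouville argument of [14]. The key point is inequality (10). Its constant does not depend on the solutions, which is why no growth condition is needed.

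**Lemma 6.** *Suppose the space is recurrent. Let $u_1,u_2$ be positive solutions with data $a_1\le a_2$ and $0\le f_1\le f_2$, where these four functions are not all zero. Then $u_1\le u_2$.*

*Proof.* Write $w_i=W(u_i)$, $g_i=g(w_i)$ and $\sigma_i=\nabla w_i/g_i$. Put
$$D=\{w_1>w_2\},\qquad\Psi=(G(w_1)-G(w_2))^+\in\mathcal B.$$
Then $\nabla\Psi=1_D\,(g_1^2\sigma_1-g_2^2\sigma_2)$. On $D$,
$$h:=a_2-a_1+f_2/u_2-f_1/u_1\ge0.$$

Test the two equations (6) with $\eta^2\Psi$, where $\eta\in\mathcal T$, and subtract. All terms are integrable by Lemma 4. We get

$$\int_D\eta^2(Q+h\Psi)=-2\int_D\eta\Psi\,\nabla\eta\cdot(\sigma_1-\sigma_2), \tag{8}$$

where
$$Q=(g_1^2\sigma_1-g_2^2\sigma_2)\cdot(\sigma_1-\sigma_2)-\Psi\big(g'(w_1)|\sigma_1|^2-g'(w_2)|\sigma_2|^2\big).$$

On $D$ we have $\frac12(g_1^2-g_2^2)=\int_{w_2}^{w_1}gg'$ and $\Psi=\int_{w_2}^{w_1}g$. Expanding gives

$$Q=\tfrac12(g_1^2+g_2^2)|\sigma_1-\sigma_2|^2+B_1|\sigma_1|^2+B_2|\sigma_2|^2, \tag{9}$$

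with
$$B_1=\int_{w_2}^{w_1}g(t)\big(g'(t)-g'(w_1)\big)\,dt,\qquad B_2=\int_{w_2}^{w_1}g(t)\big(g'(w_2)-g'(t)\big)\,dt.$$
By strict concavity, $B_1>0$ and $B_2>0$ on $D$.

We claim that

$$\Psi^2|\sigma_1-\sigma_2|^2\le C\,Q\quad\text{on }D, \tag{10}$$

with $C$ depending only on $g$. Fix $0<t_-<t_*<t_+<\ell$.

*Case 1: $w_2\le t_-$ and $w_1\ge t_+$.* Then
$$B_1\ge\int_{t_-}^{t_+}g\,(g'-g'(t_+))>0,\qquad B_2\ge\int_{t_-}^{t_+}g\,(g'(t_-)-g')>0.$$
Since $\Psi\le G(\ell)$, the last two terms of (9) give (10).

*Case 2: all other points of $D$.* Either one of $w_1,w_2$ lies in $[t_-,t_+]$, where $g$ is bounded below, or $g$ is monotone on $[w_2,w_1]$. In both situations $\max_{[w_2,w_1]}g\le C\max(g_1,g_2)$. Thus $\Psi\le C\ell\max(g_1,g_2)$, and the first term of (9) gives (10).

By (8), (10) and the Cauchy–Schwarz inequality,
$$\int_D\eta^2(Q+h\Psi)\le4C\,\mathcal E(\eta).$$
Take $\eta=\eta_n$ from (2). Fatou's lemma gives $Q=h=0$ a.e. on $D$. By (9), $\sigma_1=\sigma_2=0$ on $D$. Hence $\nabla\Psi=0$, and $\Psi$ is constant.

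Suppose this constant is positive. Then $D=E$ up to a null set, and $u_1>u_2$ are constants. From $h=0$ we get $f_1=f_2=0$, and then (6) gives $a_1=a_2=0$. This case was excluded, so $\Psi=0$. ∎

## 5. Necessity of (A) and (B)

Let the space be recurrent, let $(a,f)\not\equiv(0,0)$, and let $u$ be a positive solution.

If $u$ is constant, then $a=-f/u$. So $f\not\equiv0$, $a\le0$ and $a\not\equiv0$. Condition (A) holds, and so does (B): when $\beta<\infty$, use the test function $\eta_n$ with $n$ large. From now on $u$ is not constant, so $\sigma\not\equiv0$.

**Condition (A).** We may assume $f=0$. Taking $\psi=\phi^2$ in (6) gives
$$\mathcal E(\phi)-\int a\phi^2=\int\Big(|\nabla\phi-\phi\sigma|^2-R(u)\phi^2|\sigma|^2\Big).$$
Fix $s>s_*$ and take $\phi=\eta_n\,(u\wedge s)\in\mathcal T$. On $\{u<s\}$, the integrand equals $u^2|\nabla\eta_n|^2-R(u)\phi^2|\sigma|^2$. On $\{u\ge s\}$, it equals
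$$s^2\Big(|\nabla\eta_n|^2-2\eta_n\,\sigma\cdot\nabla\eta_n-(R(u)-1)\eta_n^2|\sigma|^2\Big),$$
and there $R(u)-1\ge R(s)-1>0$. By Young's inequality, the integral is at most

$$C\,\mathcal E(\eta_n)-\int\eta_n^2\,\rho\,|\sigma|^2, \tag{11}$$

where the constant $C$ and the function $\rho>0$ do not depend on $n$. By (2) and Fatou's lemma, (11) is negative for large $n$. This proves (A).

**Condition (B) for $\beta<\infty$.** Since $f\ge0$, (6) gives
$$\mathcal E(\phi)+\beta\int a\phi^2\le\int\Big(|\nabla\phi+\beta\phi\sigma|^2-\beta(1+\beta-R(u))\phi^2|\sigma|^2\Big).$$
Fix $0<s<s_*$ and take $\phi=\eta_n\,(u\vee s)^{-\beta}$. This function lies in $\mathcal T$. Indeed, the derivative of $u^{-\beta}$ with respect to $w$ is $-\beta/(u^{1+\beta}J(u))$. Since $u^{1+\beta}J(u)$ is increasing, this derivative has a finite limit as $w\to\ell$.

On $\{u>s\}$, the integrand equals $u^{-2\beta}|\nabla\eta_n|^2-\beta(1+\beta-R(u))\phi^2|\sigma|^2$, and $R(u)<1+\beta$. On $\{u\le s\}$, it equals
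$$s^{-2\beta}\Big(|\nabla\eta_n|^2+2\beta\eta_n\,\sigma\cdot\nabla\eta_n-\beta(1-R(u))\eta_n^2|\sigma|^2\Big),$$
and there $1-R(u)\ge1-R(s)>0$. We again obtain a bound of the form (11), which proves (B).

**Condition (B) for $\beta=\infty$.** Suppose $a\ge0$. Testing (4) with $\eta_n^2(\ell-w)$ gives $\int\eta_n^2|\nabla w|^2\le4\ell^2\mathcal E(\eta_n)$. So $w$ is constant, a contradiction. ∎

## 6. Existence and non-uniqueness

Extend $g$ and $j$ continuously to $\mathbb R$ by constants outside $[0,\ell]$. Put
$$P(x,t)=\int_0^t\big(a(x)g(\tau)+f(x)j(\tau)\big)\,d\tau,\qquad I(v)=\int\Big(\tfrac12|\nabla v|^2-P(x,v)\Big).$$
Then $|\partial_tP|\le C(|a|+f)$. Let $\pi v=(v\vee0)\wedge\ell$. On the classes of functions used below,

$$I(\pi v)\le I(v),\qquad I(v\vee v')+I(v\wedge v')=I(v)+I(v'). \tag{12}$$

The inequality uses $f\ge0$. The identity will replace compactness.

**Lemma 7.** *Let $\mathcal K\subset\mathcal B$ be a nonempty family of $[0,\ell]$-valued functions, stable under $\vee$ and $\wedge$. Suppose $I$ is finite and bounded below on $\mathcal K$. Then $I$ has a minimizing sequence in $\mathcal K$ that converges a.e.*

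*Proof.* Let $m=\inf_{\mathcal K}I$, and choose $v_n\in\mathcal K$ with $I(v_n)\le m+2^{-n}$. By (12),
$$I(v\vee v')-m\le(I(v)-m)+(I(v')-m).$$
Hence $v_{n,N}=v_n\vee\dots\vee v_N$ satisfies $I(v_{n,N})\le m+2^{1-n}$. Also $\lim_n\lim_Nv_{n,N}=\limsup_nv_n$. Both limits hold pointwise, and therefore in $L^1$ of a finite measure equivalent to $\mu$. Take a diagonal sequence, and then an a.e. convergent subsequence. ∎

### Proof of Theorem 1(1)

*Step 1: a solution of (4).* Let $\mathcal K_k=\{v\in\mathcal T:0\le v\le\ell1_{E_k}\}$. Minimizing sequences in $\mathcal K_k$ are bounded in $\mathcal F$. By Lemma 7, weak lower semicontinuity and dominated convergence, $I$ has a minimizer $w_k$ on $\mathcal K_k$.

If $w'$ minimizes $I$ on $\mathcal K_{k+1}$, then $w_k\wedge w'\in\mathcal K_k$. So $w_k\vee w'$ also minimizes $I$ on $\mathcal K_{k+1}$, by (12). We may therefore choose the $w_k$ nondecreasing. Call their limit $w$.

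If $\psi\in\mathcal T$ vanishes outside $E_k$, then for all real $t$,
$$I(w_k)\le I(\pi(w_k+t\psi))\le I(w_k+t\psi).$$
Thus $w_k$ satisfies (4) for such $\psi$. The choice $\psi=\chi_i^2w_k$ bounds $\int_{E_i}|\nabla w_k|^2$ uniformly in $k$. By Closure, $w\in\mathcal B$ and $w$ solves (4). By Lemma 4, it remains to exclude $w\equiv0$ and $w\equiv\ell$.

*Step 2: $w\not\equiv0$.* If $f\not\equiv0$, then $0$ does not solve (4). If $f=0$, condition (A) gives $\phi\in\mathcal T$ with $\mathcal E(\phi)<\int a\phi^2$. Replacing $\phi$ by $|\phi|$, we may assume $\phi\ge0$. As $t\downarrow0$,
$$t^{-2}I(t\phi)\to\tfrac12\Big(\mathcal E(\phi)-\int a\phi^2\Big)<0.$$
So $w_k\not\equiv0$ for large $k$, and $w\ge w_k$.

*Step 3: $w\not\equiv\ell$.* For $v\in\mathcal T$ with $0\le v\le\ell$, put
$$\tilde I(v)=\int\Big(\tfrac12|\nabla v|^2+P(x,\ell)-P(x,\ell-v)\Big).$$
We first find such a $v$ with $\tilde I(v)<0$. Let $\tilde G(t)=\int_{\ell-t}^\ell g$. Since $j/g\to0$ at $\ell$, we have $\int_{\ell-t}^\ell j=o(\tilde G(t))$ as $t\downarrow0$.

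If $\beta<\infty$, then $\tilde G(t)\sim\beta t^2/2$. With $\phi\ge0$ given by (B),
$$t^{-2}\tilde I(t\phi)\to\tfrac12\Big(\mathcal E(\phi)+\beta\int a\phi^2\Big)<0.$$

If $\beta=\infty$, then $t^2=o(\tilde G(t))$. Concavity of $g$, and its monotonicity near $\ell$, give
$$\theta^2\tilde G(t)\le\tilde G(\theta t)\le\theta\,\tilde G(t)\qquad(0\le\theta\le1,\ 0\le t\le\ell-t_*).$$
Apply Density to $\{a<0\}\cap E_k$ with $k$ large. This gives $\phi\in\mathcal T$ with $0\le\phi\le1$ and $\int(a^+\phi-a^-\phi^2)<0$. Then
$$\limsup_{t\downarrow0}\frac{\tilde I(t\phi)}{\tilde G(t)}\le\int(a^+\phi-a^-\phi^2)<0.$$

In either case, fix $v$ with $\tilde I(v)<0$, and put $v_k=v\wedge(\ell-w_k)$. Since $w_k\wedge(\ell-v)\in\mathcal K_k$,
$$0\le I\big(w_k\wedge(\ell-v)\big)-I(w_k)=\tilde I(v)-\tilde I(v_k).$$
The equality holds because both differences are the same integral over $\{w_k>\ell-v\}$. If $w\equiv\ell$, then $v_k\to0$ a.e., so $\liminf\tilde I(v_k)\ge0$. This contradicts $\tilde I(v_k)\le\tilde I(v)<0$. ∎

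Together with Sections 4 and 5, this also proves Theorem 1(2).

### Proof of Theorem 1(3)

For $c\in(0,\ell)$, let $\mathcal K^c=\{v\in c+\mathcal T:0\le v\le\ell\}$. Since $a,f\in L^1$, Lemma 7 gives a minimizing sequence $v_n^c$ that converges a.e. to some $w^c$. Its energies are bounded, so $w^c\in\mathcal B$.

For $\psi\in\mathcal T$ and $t\in\mathbb R$, we have $\pi(v_n^c+t\psi)\in\mathcal K^c$. So (12) gives $\liminf_n\,[I(v_n^c+t\psi)-I(v_n^c)]\ge0$. By Closure,
$$t\int\nabla w^c\cdot\nabla\psi+\frac{t^2}2\mathcal E(\psi)-\int\big(P(x,w^c+t\psi)-P(x,w^c)\big)\ge0.$$
Differentiating at $t=0$ shows that $w^c$ solves (4).

Suppose $w^c=w^{c'}$ with $c\ne c'$. Let $\zeta_n$ be the truncation to $[0,1]$ of
$$1-\frac{v_n^c-v_n^{c'}}{c-c'}\in\mathcal T.$$
Then $\zeta_n\to1$ a.e., with bounded energies. By Closure, $\mathcal E(\zeta_n,\psi)\to0$ for every $\psi\in\mathcal T$. Pass to a subsequence such that $|\mathcal E(\zeta_m,\zeta_n)|\le2^{-n}$ for all $m<n$.

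The averages $\eta_N=N^{-1}\sum_{n\le N}\zeta_n$ then have $\mathcal E(\eta_N)=O(1/N)$. They satisfy (2), which contradicts non-recurrence.

So the $w^c$ are pairwise distinct. By Lemma 4, all but at most two of them give positive solutions. ∎

## 7. Proof of Proposition 2

On $\mathbb R^2$, put
$$Y=y+x^2,\qquad k(x)=e^{-x^2/2}\big((x^2+2)\sinh x+2x\cosh x\big),$$
$$b_1=-2x+e^Yk(x),\qquad b_2=-2-2xb_1-(1+4x^2)\sinh Y.$$
Let $z_\pm=y+\frac12x^2\pm x$ and $u_\pm=e^{z_\pm}$. Then $-Lu_\pm+|\nabla u_\pm|^2=a_\pm u_\pm$, where
$$a_\pm=-1-(x\pm1)b_1-b_2+(u_\pm-1)(x^2+2\pm2x).$$
We compute $a_+-a_-=-2b_1-4x+2e^Yk=0$. So $u_+$ and $u_-$ solve the same equation, with $a=a_\pm$. This coefficient changes sign, since $a(0,y)=\sinh y+2e^y-1$.

It remains to check recurrence. The function $\Lambda=2x^2+\cosh Y$ tends to $+\infty$ at infinity. Since $LY=-(1+4x^2)\sinh Y$ and $|\nabla Y|^2=1+4x^2$,
$$L\Lambda=4-8x^2+4xk(x)e^Y+(1+4x^2)(1+\cosh Y-\cosh^2Y).$$
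The function $xk(x)$ is bounded, and $1+\cosh Y-\cosh^2Y\le1$. Hence
$$L\Lambda\le5-4x^2+C\cosh Y-\cosh^2Y,$$
which tends to $-\infty$ at infinity. By Khasminskii's Lyapunov criterion [15, Chapter 3], the diffusion does not explode and is positive recurrent. ∎

## 8. Proof of Theorem 3

We follow the classical Ambrosetti–Prodi scheme. Its two inputs are Theorem 1 and an a priori bound on all solutions.

For $\psi\in X$ and $V\in C^1(\bar\Omega)$,

$$S(\psi)=-A_V\psi+f+|\nabla V|^2-|\nabla(\psi-V)|^2,\qquad\int A_V\psi\,dm_V=\lambda(V)\int\psi\,dm_V. \tag{13}$$

In particular, if $u$ solves (1), that is, if $S(u)=0$, then

$$A_u(u-\psi)=S(\psi)+|\nabla(u-\psi)|^2. \tag{14}$$

Part 1 is immediate from the definition of $c_*$. Note also that $c_*(f+t)=c_*(f)+t$ for constants $t$.

**Step 1: for $f$ in a bounded subset of $C(\bar\Omega)$, all solutions are bounded in every $W^{2,p}$.**

Let $M=\|u\|_\infty$. The function $y=e^{-u}$ satisfies $\Delta y=(au+f)y$ and $\partial_ny=0$. The potential $au+f$ is bounded by $C(1+M)$.

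Let $r_0=r_0(\Omega)$ be small. On balls of radius $r=r_0(1+M)^{-1/2}$, Harnack's inequality holds with a constant independent of $M$ ([13, Theorem 8.20], after rescaling and reflection at the boundary). Any two points of $\bar\Omega$ are joined by a chain of $O(1/r)$ such balls; compare [16]. Therefore
$$\operatorname{osc}u\le C(1+M)^{1/2}.$$

Suppose $M_n\to\infty$ along a sequence of solutions. Then a subsequence of $u_n/M_n$ converges uniformly to $1$ or to $-1$. Divide $-\Delta u_n\le au_n+f_n$ by $M_n$ and pass to the limit in distributions. We get $a\ge0$ or $a\le0$, a contradiction.

So $M$ is bounded. Linear estimates for $y$ then give the claim.

**Step 2: if $c_*(f)>0$, there is exactly one stable solution, and it is the largest solution.**

Choose $\psi\in X$ with $S(\psi)>0$. As in [2], write $u=\psi+v$. Equation (1) becomes
$$-\Delta v+2\nabla\psi\cdot\nabla v+|\nabla v|^2=av+S(\psi).$$
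This is (3) with $\mu=e^{-2\psi}dx$ and $\kappa=1$. Theorem 1 and Remark 5 give a solution $v>0$ in $X$. By (14), $A_uv>0$. Integrating against $m_u$ gives $\lambda(u)>0$.

If $u$ is any stable solution, then $A_u$ satisfies the maximum principle. By (14), $u$ lies above every solution. So the stable solution is unique and is the largest solution.

**Step 3: $c_*(f)$ is finite.**

Clearly $c_*(f)\ge\min f$. Step 2 with $f=1$ gives $V_1$ with $\lambda(V_1)>0$. Since $a$ is positive somewhere, we can choose $V_0$ with $\int ae^{-2V_0}dx>0$. Testing the Rayleigh quotient with the constant $1$ gives $\lambda(V_0)<0$. By continuity, $\lambda$ vanishes somewhere on the segment from $V_0$ to $V_1$.

For any $V$ with $\lambda(V)=0$, integrating (13) against $m_V$ gives

$$c_*(f)\le\int(f+|\nabla V|^2)\,dm_V<\infty. \tag{15}$$

**Step 4: the case $c_*(f)=0$, and formula (5).**

By Steps 1 and 2, the stable solutions for $f+1/n$ have a subsequence converging in $C^1(\bar\Omega)$. The limit $u$ solves (1), and $\lambda(u)\ge0$. If $\lambda(u)>0$, then by (14),
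$$S(u-t\varphi_u)=t\lambda(u)\varphi_u-t^2|\nabla\varphi_u|^2>0$$
for small $t>0$. This contradicts $c_*(f)=0$. Hence $\lambda(u)=0$.

Now let $\psi\in X$ satisfy $S(\psi)\ge0$. Integrating (14) against $m_u$ shows that $S(\psi)=0$ and that $u-\psi$ is constant. Then (14) reads $a(u-\psi)=0$, so $\psi=u$. Thus $u$ is the only subsolution, which proves part 2.

For general $f$, let $u$ be the solution with source $f-c_*(f)$. Then $\lambda(u)=0$ and $A_uu=f-c_*(f)+|\nabla u|^2$. Integrating against $m_u$ gives equality in (15) for $V=u$. This proves (5).

**Step 5: a second solution when $c_*(f)>0$.**

Consider the compact maps on $C^1(\bar\Omega)$
$$T_t(u)=(1-\Delta)^{-1}\big(u-|\nabla u|^2+au+f-t\big),\qquad0\le t\le c_*(f)+1,$$
where the inverse is taken with Neumann conditions. By Step 1, their fixed points are uniformly bounded. By part 1, there are none at $t=c_*(f)+1$. So the Leray–Schauder degree of $\mathrm{Id}-T_0$ on a large ball is zero.

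At the stable solution $u$, the operator $A_u$ is invertible. Hence $u$ is an isolated fixed point of index $\pm1$, and another fixed point must exist. This completes part 3.

**Step 6: $c_*(0)>c_0$ when $\lambda_1<0$.**

Let $\psi=\varepsilon\varphi_1$ attain the maximum defining $c_0$. Then
$$\Delta\psi-|\nabla\psi|^2+a\psi=-\lambda_1\psi-|\nabla\psi|^2\ge c_0,$$
so $c_*(0)\ge c_0$.

Suppose equality holds. Step 4 with $f=-c_0$ shows that $\psi$ is a solution, so $-\lambda_1\psi-|\nabla\psi|^2\equiv c_0$. The gradient of $\psi$ vanishes at its maximum and at its minimum; at boundary points this uses the Neumann condition. Hence $\max\psi=\min\psi$. Then $\varphi_1$ is constant, and so is $a$. This is a contradiction, and part 4 follows. ∎
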